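\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\RE}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\op}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\fr}{\mathbf{F}}
\newcommand{\ret}{\op^{-1}_{\textup{ret}}}
\newcommand{\smoo}{\mathcal{C}^{\infty}}
\newcommand{\fut}{\mathcal{E}^{+}_{\eps}}
\newcommand{\past}{\mathcal{E}^{-}}
\newcommand{\modes}{\mathcal{K}}
\newcommand{\step}{\vskip 4mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}

\noindent{\bf\Large
A short proof of finite codimension stability\\
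\rule{0pt}{18pt}for time-periodic hyperbolic equations\\
\rule{0pt}{18pt}(via a recurrence in time)\par}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Reiterer proved finite codimension stability for a class of time-periodic
symmetric hyperbolic systems, using compact resolvents on Banach spaces of
smooth functions. We give a short and self-contained proof of his theorem.
One energy inequality and one finite determinant show that all solutions
satisfy a common linear recurrence in time, up to exponentially small errors.
A geometric series then separates the decaying part of a solution from
finitely many modes. The quantitative smoothness assumptions of the
original theorem are not needed.
\vskip 8mm

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Linearizing about a discretely self-similar solution, such as Choptuik's
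\cite{Ch}, leads to equations that are periodic in logarithmic time.
With this in mind, Reiterer \cite{R} singled out a class of time-periodic
symmetric hyperbolic operators $\op$ on a solid cylinder. His main result,
\cite[Theorem 6.1]{R}, says that the retarded solution to $\op u=f$ decays
exponentially once one subtracts a homogeneous solution, taken from a fixed
finite-dimensional space. The question here is:
\emph{How little analysis does this theorem need?}
\step

The proof in \cite{R}, the only one we know of, has twenty-six lemmas.
It estimates derivatives of all orders with explicit combinatorial constants,
sums the estimates to get a compact resolvent, and returns to the time domain
by a Fourier-like transform, a contour shift and spectral projections.
The proof below has five lemmas and uses none of these steps.
No result of \cite{R} is assumed.
\step

The ingredients have precedents. Our energy calculation is the one in
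\cite[Lemmas 5.7 and 5.19]{R}, except that we keep a term of good sign that
is discarded in the second of these lemmas. A resolvent theory at finite
differentiability is sketched in \cite[Remark 7.4]{R}.
For time-independent operators, trading derivatives for decay modulo
finitely many modes is a known technique, both for black holes \cite{W}
and for self-similar blowup \cite{MRRS}, \cite{K}.
Period maps are a standard tool for time-periodic waves \cite{CS}.
That a contraction up to a compact error has finitely many non-decaying
modes goes back to \cite{ITM}, \cite{H}; the version we need is proved in
Lemma \ref{lemma:det}, by the usual argument for the analytic Fredholm
theorem\footnote{See \cite[Theorem VI.14]{RS}.}.
What this paper adds is a way of combining these ideas that works with smooth
solutions throughout, so that no regularity theory for eigenfunctions is required.

\subsection*{Intuition}

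Each time one differentiates the equation, the energy gains a fixed amount
of damping. After sufficiently many derivatives the damping wins, except
on a finite-dimensional space of low frequencies.
\step

Let $\T$ be translation in time by a multiple of the period.
A mode with $\T u=\lambda u$ is removed by $\T-\lambda$. One therefore expects
a polynomial $P$, with all roots in $|\lambda|\geq 1$, such that $P(\T)u$
decays for every solution $u$. As for scalar linear recurrences, such a
$P(\T)$ is invertible on decaying functions. Applying first $P(\T)$
and then this inverse extracts the decaying part of $u$.

\subsection*{Outline}

The assumptions are in Section \ref{sec:aa}. The existence of $P$ is
Theorem \ref{theorem:rec}, proved in Section \ref{sec:lemmas}.
In Section \ref{sec:fds} we construct the retarded Green's function $\ret$
and prove finite codimension stability, Theorem \ref{theorem:fds}, with the
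finite-rank operator
\[
\fr\;=\;\big(1-P(\T)^{-1}P(\T)\big)\,\ret
\]
where $P(\T)^{-1}$ is the inverse on decaying functions.

\section{Examples and counterexamples}

Here $t$ is time, $x\in[-1,1]$, and $\T$ is translation by some
$\tau\in\{2\pi,4\pi,\ldots\}$. This section is for illustration only.

\begin{example}
Let $\op=\p_t+\mu x\p_x-\beta-\cos t$ with $\mu>0$ and $\beta\geq 0$.
The assumptions of Section \ref{sec:aa} hold, with $\Xi^j=2A^j$ and
$\xi=2\mu+1/\mu$. For $t\geq0$, the homogeneous solutions are
$u=e^{\beta t+\sin t}\,v(e^{-\mu t}x)$.
Taylor expansion of $v$ at the origin shows that $P(\T)u$ decays if
\[
P(s)\;=\;\prod_{0\leq k\leq\beta/\mu}\big(s-e^{(\beta-k\mu)\tau}\big)
\]
\end{example}

\begin{counterexample}[no recurrence]
The operator $\op=\p_t-x$ violates only assumption \ref{s:def}.
The solution $u=e^{xt}$ has $P(\T)u=P(e^{x\tau})e^{xt}$,
which decays for no polynomial $P\neq0$.
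\end{counterexample}

\section{Abstract assumptions}\label{sec:aa}

Let $\ball\subseteq\R^n$ be the closed unit ball, $n\geq1$.
On the cylinder $\R\times\ball$ we use coordinates $t=x^0$ and $x^1,\ldots,x^n$.
Smooth always means smooth up to the boundary, and $\smoo$ is the space of
smooth functions $\R\times\ball\to\C^N$.
Repeated indices $i,j$ are summed over $0,\ldots,n$.
\step

We consider $\op=A^i\p_i+B$ under the first three assumptions of \cite{R}:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item\label{s:sh}
The $N\times N$ matrices $A^i,B$ are smooth and $2\pi$-periodic in $t$.
Each $A^i$ is Hermitian, and $A^0>0$.
\item\label{s:bdy}
On $\R\times\p\ball$ one has $x^1A^1+\ldots+x^nA^n\geq0$.
\item\label{s:def}
For some $\xi>0$ and some smooth, $2\pi$-periodic matrices $\Xi^i$,
\[
\xi\RE\big(w_i^\dagger(\p_iA^j)w_j\big)
+\RE\big((\Xi^iw_i)^\dagger A^jw_j\big)\;\geq\;|w|^2
\]
at every point and for all $w=(w_0,\ldots,w_n)\in(\C^N)^{1+n}$.
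\end{enumerate}
Since the $A^i$ are Hermitian, the left hand side in \ref{s:def} equals
\[
w_i^\dagger\Big(\tfrac{\xi}{2}(\p_iA^j+\p_jA^i)
+\tfrac12A^i\Xi^j+\tfrac12(\Xi^i)^\dagger A^j\Big)w_j
\]
which is how it is written in \cite{R}. The fourth assumption there, which
bounds the derivatives of the coefficients in terms of a weight sequence
$(q_\ell)$, is not made.
\step

Besides the Sobolev and Rellich embedding theorems, we use the classical
existence theorem for symmetric hyperbolic systems \cite{F}, \cite[Chapter 16]{T}:
\emph{If \ref{s:sh} holds on $\R\times\R^n$ and the coefficients are constant
outside a bounded spatial region, then for all $s\in\R$ and all smooth $f,v$
vanishing outside such a region, the problem
\begin{equation}\label{eq:cauchy}
\op u=f,\qquad u(s)=v
\end{equation}
has a smooth solution on $\R\times\R^n$.}
It follows that \eqref{eq:cauchy} has a solution $u\in\smoo$ for all smooth
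$f,v$ on our cylinder\footnote{%
Extend the coefficients to a slightly larger cylinder, preserving \ref{s:sh}.
Replace $\op$ by $\chi\op+(1-\chi)\p_0$, with a spatial cutoff
$0\leq\chi\leq1$ that equals $1$ on $\ball$. Extend $f$ and $v$, solve, and restrict.}.
It is unique for $t\geq s$, by \eqref{eq:finite} below.

\section{Main technical theorem, recurrence in time}

For $\eps>0$, let $\fut$ be the space of all $u\in\smoo$ such that
\[
\sup_{t\geq0}\;\sup_{\ball}\;e^{ct}\,|\p^\alpha u|\;<\;\infty
\]
for all $0<c<\eps$ and all space-time multi-indices $\alpha$.
It is preserved by $\op$ and by translations in time.

\begin{theorem}\label{theorem:rec}
There exist $\tau\in\{2\pi,4\pi,\ldots\}$, $\eps>0$ and a polynomial
\[
P(s)=(s-\lambda_1)\cdots(s-\lambda_J),\qquad J\geq0,\quad|\lambda_k|\geq1
\]
such that, with $(\T u)(t)=u(t+\tau)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u\in\smoo$ and $\op u\in\fut$, then $P(\T)u\in\fut$.
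\item The space $\modes=\{h\in\smoo\mid\op h=0,\;P(\T)h=0\}$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\section{Lemmas and proofs}\label{sec:lemmas}

For an ordered tuple $I=(i_1,\ldots,i_k)\in\{0,\ldots,n\}^k$ write
$u_I=\p_{i_1}\cdots\p_{i_k}u$ and $|I|=k$. Set
$|\nabla^ku|^2=\sum_{|I|=k}|u_I|^2$ and
\[
E_\ell[u](t)\;=\;\sum_{|I|\leq\ell}\;\int_{\{t\}\times\ball}u_I^\dagger A^0u_I,
\qquad E_{-1}=0
\]
The spatial Sobolev space is $H^\ell=H^\ell(\ball,\C^N)$.
Constants $C$ may change from line to line and depend on $\op$ and $\ell$,
but not on $u$ or on time.

\begin{lemma}[Energy inequality]\label{lemma:energy}
There are $a,b>0$, independent of $\ell$, such that for all
$\ell\geq0$ and $u\in\smoo$,
\begin{equation}\label{eq:energy}
\tfrac{\dd}{\dd t}E_\ell[u]\;\leq\;(a-b\ell)\,E_\ell[u]
+C\big(E_{\ell-1}[u]+E_\ell[\op u]\big)
\end{equation}
\end{lemma}

\begin{proof}
Choose $a,b>0$ with $\p_iA^i-B-B^\dagger\leq(a-1)A^0$ and $b\xi A^0\leq2$.
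For $v\in\smoo$, integrate the identity
\[
\p_i(v^\dagger A^iv)\;=\;v^\dagger(\p_iA^i-B-B^\dagger)v+2\RE(v^\dagger\op v)
\]
over $\ball$. The boundary term is nonnegative by \ref{s:bdy}, so
\begin{equation}\label{eq:basic}
\frac{\dd}{\dd t}\int_\ball v^\dagger A^0v\;\leq\;
\int_\ball\Big((a-1)\,v^\dagger A^0v+2\RE(v^\dagger\op v)\Big)
\end{equation}
Set $r=\sum_{k<\ell}|\nabla^ku|+\sum_{k\leq\ell}|\nabla^k\op u|$.
We claim that, pointwise,
\begin{equation}\label{eq:gain}
\RE\sum_{|I|=\ell}u_I^\dagger\op u_I\;\leq\;
-\frac{\ell}{\xi}\,|\nabla^\ell u|^2+Cr\,|\nabla^\ell u|
\end{equation}
This is clear for $\ell=0$. For $|I|=\ell\geq1$ and $|I'|=\ell-1$,
the product rule gives
\[
\op u_I=-\sum_{m=1}^{\ell}(\p_{i_m}A^j)\,\p_ju_{I\setminus m}+O(r),
\qquad
A^j\p_ju_{I'}=O(r)
\]
where $I\setminus m$ is $I$ without its $m$-th entry.
After summation over $I$, all $\ell$ values of $m$ contribute equally.
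Hence the left hand side of \eqref{eq:gain} is
\[
-\ell\sum_{|I'|=\ell-1}\RE\big((\p_iu_{I'})^\dagger(\p_iA^j)\,\p_ju_{I'}\big)
+O\big(r|\nabla^\ell u|\big)
\]
Apply \ref{s:def} with $w_i=\p_iu_{I'}$. The term containing $\Xi^i$ is
$O(r|\nabla^\ell u|)$, because $A^jw_j=O(r)$. This proves \eqref{eq:gain}.

Now sum \eqref{eq:basic} over $v=u_I$ with $|I|=\ell$, insert \eqref{eq:gain},
and use Young's inequality in the form
$2Cr|\nabla^\ell u|\leq\sum_{|I|=\ell}u_I^\dagger A^0u_I+C'r^2$.
For $e_\ell=E_\ell[u]-E_{\ell-1}[u]$ the result is
\[
\tfrac{\dd}{\dd t}e_\ell\;\leq\;(a-b\ell)\,e_\ell
+C\big(E_{\ell-1}[u]+E_\ell[\op u]\big)
\]
Add the same inequalities for $e_0,\ldots,e_{\ell-1}$, and absorb the terms of
order less than $\ell$ in $CE_{\ell-1}[u]$.
\end{proof}

The equation expresses $\p_0u$ in terms of $\op u$, $u$ and spatial
derivatives of $u$. Eliminating time derivatives one by one, we get
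\begin{equation}\label{eq:norms}
C^{-1}\|u(t)\|_{H^\ell}^2\;\leq\;E_\ell[u](t)\;\leq\;
C\big(\|u(t)\|_{H^\ell}^2+E_\ell[\op u](t)\big)
\end{equation}
Together with \eqref{eq:energy} and Gr\"onwall's inequality, this gives, for $t\geq s$,
\begin{equation}\label{eq:finite}
E_\ell[u](t)\;\leq\;Ce^{C(t-s)}
\Big(\|u(s)\|_{H^\ell}^2+\sup_{[s,t]}E_\ell[\op u]\Big)
\end{equation}
From now on, fix an integer $L\geq1$ with $a-bL\leq-1$.

\begin{lemma}[Period map]\label{lemma:period}
There exist $\tau\in\{2\pi,4\pi,\ldots\}$ and a bounded operator $M$ on $H^L$
such that $Mu(0)=u(\tau)$ for all $u\in\smoo$ with $\op u=0$, and such that
$\|Mv\|_{H^L}\leq\frac12\|v\|_{H^L}$ for all $v$ in a closed subspace $Y$
of finite codimension.
\end{lemma}

\begin{proof}
Let $v$ be smooth, $\op u=0$ and $u(0)=v$. By \eqref{eq:energy},
\[
E_L[u](t)\;\leq\;e^{-t}E_L[u](0)+C\int_0^tE_{L-1}[u]
\]
for $t\geq0$. Using \eqref{eq:norms}, and \eqref{eq:finite} with $\ell=L-1$,
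\[
\|u(t)\|_{H^L}\;\leq\;Ce^{-t/2}\|v\|_{H^L}+Ce^{Ct}\|v\|_{H^{L-1}}
\]
Choose $\tau$ with $Ce^{-\tau/2}\leq\frac14$. By density, $v\mapsto u(\tau)$
extends to a bounded operator $M$ on $H^L$ with
\[
\|Mv\|_{H^L}\;\leq\;\tfrac14\|v\|_{H^L}+C'\|v\|_{H^{L-1}}
\]
The inclusion $H^L\to H^{L-1}$ is a compact map of Hilbert spaces, so it is
within $1/(4C')$ of a bounded finite-rank operator, in operator norm.
Let $Y$ be the kernel of that operator.
\end{proof}

\begin{lemma}[Clearing denominators]\label{lemma:det}
There exist $1<\rho\leq2$ and a polynomial
$Q(z)=(1-\lambda_1z)\cdots(1-\lambda_Jz)$ with all $|\lambda_k|\geq1$, such that
$Q(z)(1-zM)^{-1}$ extends holomorphically from a neighborhood of $0$ to $|z|<\rho$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $Y^\perp$ and set $S=M(1-\Pi)$.
Then $\|S\|\leq\frac12$, so $R(z)=(1-zS)^{-1}$ is holomorphic on $|z|<2$, and
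\[
1-zM\;=\;(1-zS)\big(1-zR(z)M\Pi\big)
\]
Relative to $H^L=Y\oplus Y^\perp$, the second factor has the form
\[
\begin{pmatrix}1&\ast\\0&W(z)\end{pmatrix}
\]
where $W(z)$ is a finite matrix with $W(0)=1$. Set $d=\det W$.
By Cramer's rule, $d(z)(1-zM)^{-1}$ extends holomorphically to $|z|<2$.
Since $d(0)=1$, the function $d$ has finitely many zeros in $|z|\leq1$.
List them with multiplicity as $1/\lambda_1,\ldots,1/\lambda_J$.
Then $Q/d$ is holomorphic on a slightly larger disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:rec}]
Take $\tau$ and $\lambda_1,\ldots,\lambda_J$ from the last two lemmas, and define
$\eps$ by $e^{\eps\tau}=\rho$. Note that $0<\eps<\frac12$ and that $\T$ commutes with $\op$.

(a) Below, $c$ is any number with $0<c<\eps$. For integers $p\geq0$ set
\[
v_p=u(p\tau),\qquad g_p=v_{p+1}-Mv_p
\]
If $h$ solves $\op h=0$ with $h(p\tau)=v_p$, then $u-h$ vanishes at time
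$p\tau$ and equals $g_p$ at time $(p+1)\tau$. Applying \eqref{eq:finite} to $u-h$
gives $\|g_p\|_{H^L}=O(e^{-cp\tau})$. Therefore
$G(z)=v_0+\sum_{p\geq0}z^{p+1}g_p$ is holomorphic on $|z|<\rho$, with values in $H^L$.
The Taylor coefficients of $(1-zM)^{-1}G(z)$ obey the same recursion as
the $v_p$, and start with $v_0$. So, near $z=0$,
\[
Q(z)\sum_{p\geq0}z^pv_p\;=\;Q(z)(1-zM)^{-1}G(z)
\]
Set $y=P(\T)u$. On the left, the coefficient of $z^{p+J}$ is $y(p\tau)$.
The right hand side is holomorphic on $|z|<\rho$ by Lemma \ref{lemma:det}.
Cauchy's estimate gives $\|y(p\tau)\|_{H^L}=O(e^{-cp\tau})$.

Since $\op y=P(\T)\op u\in\fut$, we can apply \eqref{eq:finite} on each interval
$[p\tau,(p+1)\tau]$ to get $E_L[y]=O(e^{-2ct})$ for $t\geq0$.
If $\ell>L$ and this bound holds for $E_{\ell-1}[y]$, then \eqref{eq:energy} gives
\[
\tfrac{\dd}{\dd t}E_\ell[y]\;\leq\;-E_\ell[y]+O(e^{-2ct})
\]
and the bound holds for $E_\ell[y]$, because $2c<1$.
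By induction and Sobolev embedding on $\ball$, we have $y\in\fut$.

(b) Suppose $\op h=0$ and $\T h=\lambda h$ with $|\lambda|\geq1$.
Then $Mh(0)=\lambda h(0)$. If moreover $h(0)\in Y$, this forces $h(0)=0$.
Then $h$ vanishes for $t\geq0$, and hence everywhere, since $h=\lambda^{-k}\T^kh$
for all $k\geq0$. Thus each $\T-\lambda_k$, acting on $\ker\op$, has a kernel
of dimension at most $\dim Y^\perp$. For their product we get
$\dim\modes\leq J\dim Y^\perp$.
\end{proof}

\section{Finite codimension stability}\label{sec:fds}

Let $\T,\eps,P,\modes$ be as in Theorem \ref{theorem:rec}.
Let $\past$ be the space of all $u\in\smoo$ with super-exponential decay in
the past, meaning that
\[
\sup_{t\leq0}\;\sup_{\ball}\;e^{-ct}\,|\p^\alpha u|\;<\;\infty
\]
for all $c>0$ and all $\alpha$. The retarded Green's function $\ret$ is the
inverse of $\op:\past\to\past$, which exists by Lemma \ref{lemma:ret} below.

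\begin{theorem}[Finite codimension stability]\label{theorem:fds}
Assume \ref{s:sh}, \ref{s:bdy}, \ref{s:def}. There is a finite-rank linear operator
$\fr:\past\cap\fut\to\smoo$ such that
\[
\op\circ\fr=0\qquad\text{and}\qquad
\operatorname{image}(\ret-\fr)\subseteq\fut
\]
In particular, $(\ret-\fr)f$ and all its derivatives decay exponentially as
$t\to+\infty$, uniformly on $\ball$, at a rate independent of $f$ and of the derivative.
\end{theorem}

This contains \cite[Theorem 6.1]{R}. The sources admitted there are the
$f\in\smoo$ for which
\[
\sum_{\ell\geq0}\frac{q_\ell}{(\ell+1)!}\,
\big\|\,e^{-ct}|\nabla^\ell f|\,\big\|_{L^2(\R\times\ball)}\;<\;\infty
\qquad\text{for all }c\in\R
\]
with certain weights $q_\ell>0$. Each term is then finite, so Sobolev embedding
on the slabs $[k,k+1]\times\ball$ shows that $f\in\past\cap\fut$.
The retarded Green's function of \cite{R} is a right-inverse of $\op$ with values
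in $\past$, hence a restriction of ours.

\begin{lemma}\label{lemma:ret}
The map $\op:\past\to\past$ is bijective.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} we have
$\frac{\dd}{\dd t}E_\ell[u]\leq C(E_\ell[u]+E_\ell[\op u])$.
For $u\in\past$ we can integrate from $-\infty$, which gives
\begin{equation}\label{eq:past}
E_\ell[u](t)\;\leq\;C\int_{-\infty}^te^{C(t-s)}E_\ell[\op u](s)\,\dd s
\end{equation}
and proves injectivity. Given $f\in\past$, set $f_k=\chi(t+k)f$, where $\chi$ is
smooth, $\chi=0$ on $t\leq1$ and $\chi=1$ on $t\geq2$.
Solve $\op u_k=f_k$ with $u_k(-k)=0$. The solution vanishes for
$-k\leq t\leq1-k$, so we may take it to be zero for all earlier times.
By \eqref{eq:past} applied to differences, the $u_k$ converge locally uniformly
with all derivatives. The limit $u$ solves $\op u=f$ and inherits
\eqref{eq:past}, which implies $u\in\past$.
\end{proof}

\begin{lemma}\label{lemma:geom}
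The map $P(\T):\fut\to\fut$ is bijective.
\end{lemma}

\begin{proof}
It suffices to treat one factor $\T-\lambda$, with $|\lambda|\geq1$.
If $w\in\fut$ and $\T w=\lambda w$, then $w=\lambda^{-k}\T^kw\to0$ pointwise
as $k\to\infty$, so $w=0$. Given $y\in\fut$, set
\[
w\;=\;-\sum_{k\geq0}\lambda^{-k-1}\,\T^ky
\]
On every half-cylinder $t\geq s$, each derivative of the $k$-th term is
$O(e^{-ck\tau}e^{-ct})$ for $0<c<\eps$. Hence $w\in\fut$, and $(\T-\lambda)w=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:fds}]
Let $f\in\past\cap\fut$ and $u=\ret f$. By Theorem \ref{theorem:rec}(a) and
Lemma \ref{lemma:geom}, there is a unique $w\in\fut$ with $P(\T)w=P(\T)u$.
Define $\fr f=u-w$. This is linear in $f$, and $(\ret-\fr)f=w\in\fut$.

By construction, $P(\T)\fr f=0$. Therefore $P(\T)$ also annihilates
$\op\fr f=f-\op w$, which lies in $\fut$. Lemma \ref{lemma:geom} gives
$\op\fr f=0$. So $\fr$ takes values in $\modes$, which is finite-dimensional
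by Theorem \ref{theorem:rec}(b).
\end{proof}

\section{Remarks}

\begin{remark}
The elements of $\modes$ are sums of Floquet modes.
Translation by $2\pi$ maps $\modes$ bijectively to itself, with eigenvalues of
modulus $\geq1$. If $h$ is a basis of $\modes$, written as a row, then
$h(t+2\pi)=h(t)e^{2\pi Z}$ for some matrix $Z$, and $h(t)e^{-tZ}$ is periodic.
Hence $\fr f$ is a finite sum of terms $t^ke^{zt}\phi$ with $\RE z\geq0$ and
$\phi$ smooth and $2\pi$-periodic.
\end{remark}

\begin{remark}
A nonzero sum of such terms cannot decay. Indeed, it is annihilated by a product
of factors $\T-e^{z\tau}$, and these are injective on functions that tend to zero.
The finite-rank operator of \cite{R} also takes values in such sums
\cite[Corollary 6.9]{R}, so it is a restriction of our $\fr$.
The compact resolvent theorem of \cite{R}, and the resulting weighted bounds on
the derivatives of the $\phi$, are separate statements. We neither use nor reprove them.
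\end{remark}

\begin{remark}
The operator $\fr$ is continuous if $\past\cap\fut$ is given the Fr\'echet topology
of its defining seminorms. By \eqref{eq:past}, each value of $\ret f$ depends
continuously on $f$. Each value of $\fr f$ is a limit of fixed finite linear
combinations of these, obtained by expanding $1/P(\T)$ in powers of $\T$.
It is therefore continuous in $f$ by the Banach--Steinhaus theorem, and point
evaluations span the dual of $\modes$.
\end{remark}

\begin{remark}
For every $\gamma>0$, the operator $e^{\gamma t}\op e^{-\gamma t}=\op-\gamma A^0$
again satisfies \ref{s:sh}, \ref{s:bdy}, \ref{s:def}. For sources that decay
super-exponentially in both time directions, Theorem \ref{theorem:fds} thus
gives an expansion of $\ret f$ in finitely many modes, with remainder $O(e^{-\gamma t})$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Ch} Choptuik M.W., Phys.~Rev.~Lett.~70, 9--12 (1993)\\
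\emph{Universality and scaling in gravitational collapse of a massless scalar field}
\bibitem{R} Reiterer M., arxiv.org/abs/1510.05310\\
\emph{Finite codimension stability of some time-periodic hyperbolic equations
(via compact resolvents)}
\bibitem{W} Warnick C.M., arxiv.org/abs/1306.5760\\
\emph{On quasinormal modes of asymptotically anti-de Sitter black holes}
\bibitem{MRRS} Merle F., Rapha\"el P., Rodnianski I.~and Szeftel J.,
Invent.~Math.~227 (2022)\\
\emph{On blow up for the energy super critical defocusing nonlinear
Schr\"odinger equations}
\bibitem{K} Kim J., arxiv.org/abs/2211.13699\\
\emph{Self-similar blow up for energy supercritical semilinear wave equation}
\bibitem{CS} Cooper J.~and Strauss W., J.~Funct.~Anal.~47, 180--229 (1982)\\
\emph{Scattering of waves by periodically moving bodies}
\bibitem{ITM} Ionescu Tulcea C.T.~and Marinescu G., Ann.~of Math.~52, 140--147 (1950)\\
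\emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}
\bibitem{H} Hennion H., Proc.~Amer.~Math.~Soc.~118, 627--634 (1993)\\
\emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}
\bibitem{RS} Reed M.~and Simon B., Academic Press (1980)\\
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}
\bibitem{F} Friedrichs K.O., Comm.~Pure Appl.~Math.~7, 345--392 (1954)\\
\emph{Symmetric hyperbolic linear differential equations}
\bibitem{T} Taylor M.E., Springer, 2nd edition (2011)\\
\emph{Partial Differential Equations III: Nonlinear Equations}
\end{thebibliography}}

\end{document}
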